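\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Prob}{\mathbf{Pr}\,}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}

\title[Longest pattern avoiding subsequences]{An elementary proof of Albert's theorems on the longest pattern avoiding subsequence of a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albert proved that the longest subsequence avoiding a given pattern in a random permutation of length $n$ has mean length asymptotic to $2\sqrt{cn}$, where $1\le c<\infty$, and that this length is concentrated about its mean. We give a short proof of both results, in their full generality, from first principles. A single recursion for a weighted count takes the place of the Marcus--Tardos theorem and Klazar's reduction. One inequality for the effect of an extra random point then yields both the limit and the concentration, with no Poisson process, ergodic theorem or general concentration theorem.
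\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a simple and complete proof of the two theorems of Albert \cite{Albert} on longest pattern avoiding subsequences. We first fix the terminology, and then describe the known proofs and what we take from them.

The \emph{pattern} of a finite sequence of distinct numbers is the permutation whose entries are ordered in the same way. A permutation \emph{avoids} $\tau$ if none of its subsequences has pattern $\tau$. A \emph{pattern avoidance class} $\A$ consists of the permutations avoiding every member of some set of nonempty permutations, and it is \emph{proper} if it omits at least one permutation. Write $L_{\A}(\pi)$ for the greatest length of a subsequence of $\pi$ with pattern in $\A$, and $\Pi_n$ for a uniformly random permutation of length $n$.

For the class $\I$ of increasing permutations, the study of $L_{\I}(\Pi_n)$ is Ulam's problem. Hammersley \cite{Hammersley} showed that $\E L_{\I}(\Pi_n)/\sqrt n$ converges, and the limit was found to be $2$ through the work of Logan and Shepp \cite{LoganShepp} and Vershik and Kerov \cite{VK}. Concentration about the mean was proved by Frieze \cite{Frieze} and sharpened by Bollob\'as and Brightwell \cite{BB}.

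Albert extended the results of Hammersley and Frieze to other classes; his statements are contained in Theorems \ref{thm:mean} and \ref{thm:conc} below. His proof starts from the exponential bound on the size of a proper class, which combines the extremal theorem of Marcus and Tardos \cite{MT} with a reduction of Klazar \cite{Klazar}. He deduces a tail estimate, applies the subadditive ergodic theorem to a Poisson process to obtain the limit, and adapts Frieze's martingale argument to obtain concentration. For the last step one can instead quote Talagrand's inequality for configuration functions \cite{Talagrand}, or the entropy inequality of Boucheron, Lugosi and Massart \cite{BLM}. Both give better exponents. For increasing subsequences, Lee and Su \cite{LeeSu} reached those exponents more simply, by combining a martingale inequality with a symmetry argument.

Our main simplification is in Lemma \ref{lem:upper}, which bounds the mean directly. The contraction and pigeonhole steps in its proof come from \cite{MT}, and the counting of preimages from \cite{Klazar}. The weighted count that we use has been studied by Rastegar \cite{Rastegar}, who gives a contraction inequality for it and bounds its growth by means of the Marcus--Tardos theorem. What we have not seen elsewhere is that it satisfies a recursion which gives that bound unaided.

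The other ingredient, Lemma \ref{lem:point}, is a form of the symmetry argument of Lee and Su, and is closely related to the self-bounding property of \cite{BLM}. Here it serves twice. It allows Hammersley's diagonal squares to be used with a fixed number of points, and it reduces concentration to a short induction. Finally, the inequality $c\ge1$ is just the classical lower bound in Ulam's problem. Albert quotes that bound; we include a proof in Section \ref{sec:constant} so that nothing rests on a citation.

\section{Mean and concentration for longest $\A$ subsequences}
\label{sec:main}

Fix a proper pattern avoidance class $\A$. Call a finite subset of the unit square \emph{good} if no two of its points share a coordinate and their heights, read from left to right, have a pattern in $\A$. Subsets of good sets are good. For a finite set $S$ let $L(S)$ be the largest size of a good subset of $S$. Adding a point to $S$ increases $L(S)$ by $0$ or $1$.

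Let $X_1,X_2,\ldots$ be independent uniform points of the square, and put
\[
P_n=\{X_1,\ldots,X_n\},\qquad \mu_n=\E L(P_n).
\]
The pattern of $P_n$ is uniform, so $L(P_n)$ has the distribution of $L_{\A}(\Pi_n)$.

\begin{lemma}
\label{lem:upper}
There is a constant $K=K(\A)$ such that $\mu_n\le K\sqrt n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Choose $\tau\notin\A$, of length $k$, and put $t=k^2+1$, $w=2^t$ and $C=ktw$. Call a set $M$ of cells in a grid \emph{free} if no $k$ of its cells, in distinct rows and columns, form the pattern $\tau$. Define
\[
z(a,b)=\log_w\sum_{M}w^{|M|},
\]
where the sum is over the free sets in the grid with $a$ columns and $b$ rows. We claim that
\begin{equation}
\label{eq:rec}
z(ta,b)\le k\,z(a,b)+Ca.
\end{equation}

Let $M$ be free in the $ta\times b$ grid, and divide the columns into $a$ groups of $t$ consecutive columns. Where group $i$ meets row $j$, the set $M$ is described by one of the $w$ binary words of length $t$. Let $M'$ be the set of pairs $(i,j)$ for which this word is nonzero. Then $M'$ is free in the $a\times b$ grid, since a copy of $\tau$ in $M'$ lifts to one in $M$. Each $M'$ arises from at most $w^{|M'|}$ sets $M$.

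Within a group, a word with $k$ or more ones cannot occur in $k$ rows, for then $M$ would contain a full $k\times k$ subgrid, and hence $\tau$. Such words therefore account for at most $a\cdot w\cdot k\cdot t=Ca$ cells of $M$, and so $|M|\le(k-1)|M'|+Ca$. Consequently
\[
\sum_M w^{|M|}\le\sum_{M'}w^{|M'|}\,w^{(k-1)|M'|+Ca}
\le w^{Ca}\Big(\sum_{M'}w^{|M'|}\Big)^{k},
\]
which is \eqref{eq:rec}.

The same argument applies to rows. Using it once in each direction gives $z(ta,ta)\le k^2z(a,a)+Da$, where $D=(k+1)C$. Since $z(1,1)\le2\le D$ and $t=k^2+1$, induction gives
\begin{equation}
\label{eq:linear}
z(a,a)\le Da\qquad\text{for } a=1,t,t^2,\ldots.
\end{equation}

Take such an $a$ with $\sqrt n\le a<t\sqrt n$, and cut the unit square into $a\times a$ equal cells. The cells met by a good set form a free set. Thus $L(P_n)\le\max_M N_M$, where $M$ ranges over free sets and $N_M$ is the number of points of $P_n$ in the cells of $M$. As $N_M$ is binomial, Jensen's inequality gives
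\[
2^{\mu_n}\le\sum_M\E 2^{N_M}=\sum_M\Big(1+\frac{|M|}{a^2}\Big)^n
\le\sum_M e^{|M|}\le w^{Da}.
\]
Hence $\mu_n\le tDa\le t^2D\sqrt n$.
\end{proof}

Next we bound the gain from one more random point, in the presence of an arbitrary fixed set. For a finite subset $S$ of the square write
\[
f_n(S)=\E L(S\cup P_n).
\]

\begin{lemma}
\label{lem:point}
For every $S$ and every $n\ge1$, we have $f_n(S)-f_{n-1}(S)\le\mu_n/n$.
\end{lemma}

\begin{proof}
Let $G$ be a largest good subset of $S\cup P_n$. Removing $X_i$ lowers $L$ by at most $1$, and does not lower it unless $X_i\in G$. Since $G\cap P_n$ is good,
\[
\sum_{i=1}^n\Big(L(S\cup P_n)-L\big(S\cup(P_n\setminus\{X_i\})\big)\Big)
\le|G\cap P_n|\le L(P_n).
\]
Each of the $n$ summands has expectation $f_n(S)-f_{n-1}(S)$.
\end{proof}

The \emph{direct sum} of two permutations is formed by placing the graph of the second above and to the right of the graph of the first. For the \emph{direct difference} it is placed below and to the right. A class closed under the corresponding operation is \emph{sum-closed} or \emph{difference-closed}. The class avoiding a single pattern always has one of these properties, because that pattern cannot be both a nontrivial sum and a nontrivial difference.

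\begin{theorem}
\label{thm:mean}
If the proper class $\A$ is infinite, and is sum-closed or difference-closed, then there is a constant $1\le c_{\A}<\infty$ with
\[
\lim_{n\to\infty}\frac{\E L_{\A}(\Pi_n)}{\sqrt n}=2\sqrt{c_{\A}}.
\]
\end{theorem}

\begin{proof}
Reflecting the square if necessary, we may take $\A$ to be sum-closed. The sequence $\mu_j$ is nondecreasing, and Lemma \ref{lem:point} with $S=\emptyset$ says that $\mu_j/j$ is nonincreasing. So for $j\ge0$ and $m\ge1$,
\begin{equation}
\label{eq:compare}
\mu_j\ge\mu_m\min(1,j/m)\ge\mu_m\big(1-|j-m|/m\big).
\end{equation}

For $n\ge m$, place $q=\lfloor\sqrt{n/m}\rfloor$ disjoint open squares of side $\sqrt{m/n}$ along the rising diagonal. A union of good sets, one from each square, is good. The number $N$ of points of $P_n$ in any one square is binomial with mean $m$ and variance at most $m$, so $\E|N-m|\le\sqrt m$. Given $N$, these points are independent and uniform in that square. By \eqref{eq:compare},
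\[
\mu_n\ge q\,\E\mu_N\ge q\,\mu_m(1-m^{-1/2}),
\]
and therefore
\[
\liminf_{n\to\infty}\frac{\mu_n}{\sqrt n}\ge\frac{\mu_m}{\sqrt m}\,(1-m^{-1/2}).
\]
Taking the limit superior over $m$ shows that $\mu_n/\sqrt n$ has a limit, which is finite by Lemma \ref{lem:upper}.

Finally, $\A$ contains the permutation of length one, and hence contains $\I$. So its limit is at least the limit for $\I$, which is at least $2$ (by \cite{LoganShepp,VK}, or Proposition \ref{prop:two} below).
\end{proof}

The concentration theorem needs no closure hypothesis. Its second assertion, like Frieze's theorem, concerns sufficiently large $n$; this proviso is implicit in \cite{Albert}.

\begin{theorem}
\label{thm:conc}
For every proper class $\A$, all $n\ge1$ and all $u>0$,
\begin{equation}
\label{eq:tail}
\Prob\big(|L_{\A}(\Pi_n)-\E L_{\A}(\Pi_n)|\ge u\big)
\le2\exp\Big(-\frac{u^2}{2u+8K\sqrt n}\Big).
\end{equation}
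In particular, if $\alpha>1/3$ and $\beta<\min(\alpha,3\alpha-1)$, then for all sufficiently large $n$,
\begin{equation}
\label{eq:albert}
\Prob\big(|L_{\A}(\Pi_n)-\E L_{\A}(\Pi_n)|\ge n^\alpha\big)<\exp(-n^\beta).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\lambda\in[-1,1]$ and put $v_n=\sum_{j=1}^n\mu_j/j$. We show by induction on $n$ that, for every finite set $S$,
\begin{equation}
\label{eq:mgf}
\E e^{\lambda(L(S\cup P_n)-f_n(S))}\le e^{\lambda^2v_n}.
\end{equation}
For $n=0$ both sides are $1$. For $n\ge1$ let $S'=S\cup\{X_n\}$ and $Y=f_{n-1}(S')-f_{n-1}(S)$. Then $Y$ is a function of $X_n$ with values in $[0,1]$, and $\E Y=f_n(S)-f_{n-1}(S)$. By Lemma \ref{lem:point}, $\operatorname{Var}Y\le\E Y\le\mu_n/n$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E e^{\lambda(Y-\E Y)}\le1+\lambda^2\operatorname{Var}Y\le e^{\lambda^2\mu_n/n}.
\]
Now write
\[
L(S\cup P_n)-f_n(S)=\big(L(S'\cup P_{n-1})-f_{n-1}(S')\big)+(Y-\E Y).
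\]
Conditioning on $X_n$ and applying the induction hypothesis to $S'$ bounds the left side of \eqref{eq:mgf} by $e^{\lambda^2v_{n-1}}\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2v_n}$, as required.

Take $S=\emptyset$, and note that $v_n\le2K\sqrt n$ by Lemma \ref{lem:upper}. For $0<\lambda\le1$, Markov's inequality and \eqref{eq:mgf} for $\pm\lambda$ give
\[
\Prob\big(|L(P_n)-\mu_n|\ge u\big)\le2\exp\big(-\lambda u+2K\lambda^2\sqrt n\big).
\]
With $\lambda=u/(u+4K\sqrt n)$ the exponent is at most $-\lambda u/2$, which proves \eqref{eq:tail}.

For $u=n^\alpha$ the fraction in \eqref{eq:tail} is at least $n^{\min(\alpha,2\alpha-1/2)}/(2+8K)$. So \eqref{eq:albert} holds for large $n$ whenever $\alpha>1/4$ and $\beta<\min(\alpha,2\alpha-1/2)$. This includes the stated range, because $2\alpha-1/2$ is the average of $\alpha$ and $3\alpha-1$.
\end{proof}

\section{The lower bound on the constant}
\label{sec:constant}

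A reader content to quote the value $2$ in Ulam's problem may omit this section. The proof below is a finite version of the particle argument of Aldous and Diaconis \cite{AD}, run on a circle. The comparison with a stationary process follows the method of sources and sinks of Cator and Groeneboom \cite{CG}; see also \cite{BEGG}.

Let $\gamma=\lim\E L_{\I}(\Pi_n)/\sqrt n$. We proved that this limit exists without using its value, and \eqref{eq:tail} shows that $L_{\I}(\Pi_n)/\sqrt n\to\gamma$ in probability.

\begin{proposition}
\label{prop:two}
$\gamma\ge2$.
\end{proposition}

\begin{proof}
Suppose that $\gamma<2$, and put $\ell=\lceil2\sqrt n\,\rceil$. Let $V_0$ be a sample of $\ell$ independent uniform points of $[0,1]$, regarded as a set, and let $U_1,\ldots,U_n$ be further independent uniform points. Obtain $V_i$ from $V_{i-1}$ by inserting $U_i$ and deleting the next larger element. If there is no larger element, delete the smallest one and call the step a \emph{wrap}. Let $W_i$ count the wraps in the first $i$ steps.

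If $V_{i-1}$ is distributed as a uniform sample then so is $T=V_{i-1}\cup\{U_i\}$, and given $T$ the element $U_i$ is uniform in $T$. Step $i$ is then a wrap with probability $1/(\ell+1)$. The deleted element, being the cyclic successor of $U_i$, is also uniform in $T$, so $V_i$ is again a uniform sample. By induction,
\begin{equation}
\label{eq:wraps}
\frac{\E W_n}{\sqrt n}=\frac{\sqrt n}{\ell+1}\longrightarrow\frac12.
\end{equation}

For $y\in[0,1]$ let $I(y)$ be the greatest length of an increasing subsequence of $U_1,\ldots,U_n$ with all its terms above $y$, and let $R(y)$ count the elements of $V_0$ above $y$. Put $\Delta=\max_y\,(I(y)-R(y))$, so that $0\le\Delta\le I(0)$. We claim that $W_n\le\Delta$ whenever $I(0)<\ell$.

Label the elements of $V_i$ in increasing order by $W_i+1,\ldots,W_i+\ell$. An element keeps its label until it is deleted. Start at the largest element of $V_n$. As long as the current element is some $U_i$ which is not the smallest in $V_i$, move to the element just below it in $V_i$. Each move reaches a smaller and older element and lowers the label by one. If this walk ended at some $U_i$, its labels would run from $W_n+\ell$ down to $W_i+1\le W_n+1$, giving $I(0)\ge\ell$. So it ends at some $y\in V_0$, with label $\ell-R(y)$, after visiting $W_n+R(y)$ of the $U_i$. Thus $I(y)\ge W_n+R(y)$, which proves the claim.

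For each fixed $y$, the proportion of the $U_i$ lying above $y$ tends to $1-y$ in probability, and given their number their pattern is uniform. Hence $I(y)/\sqrt n\to\gamma\sqrt{1-y}$ in probability. Also $R(y)/\sqrt n\to2(1-y)$ in probability. The functions are monotone and their limits are continuous, so both convergences are uniform in $y$. Therefore, in probability,
\[
\frac{\Delta}{\sqrt n}\longrightarrow\max_{0\le x\le1}(\gamma x-2x^2)=\frac{\gamma^2}{8}.
\]
When $I(0)<\ell$ we have $W_n\le\Delta<2\sqrt n$, and in any case $W_n\le n$. So
\[
\frac{\E W_n}{\sqrt n}\le\E\min\Big(\frac{\Delta}{\sqrt n},2\Big)+\sqrt n\,\Prob\big(I(0)\ge\ell\big).
\]
The first term tends to $\gamma^2/8<1/2$ by bounded convergence. The second tends to $0$ by \eqref{eq:tail}, since $\gamma<2$. This contradicts \eqref{eq:wraps}.
\end{proof}

\section{Conclusions}

Section \ref{sec:main} uses three properties of a class, and keeps them apart. Omitting a pattern gives Lemma \ref{lem:upper}, closure under taking patterns gives Lemma \ref{lem:point}, and closure under sums lets the diagonal squares be joined.

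The usual route to Lemma \ref{lem:upper} has one induction to bound the size of a free set, a second to count free sets, and then a first moment estimate over subsequences. The weighted count needs only one induction, and is itself the quantity that bounds the mean. Both classical bounds follow from \eqref{eq:linear}: a free set in that grid has at most $Da$ cells, and, since the graphs of members of $\A$ are free, $\A$ has at most $w^{Dtn}$ members of length $n$.

The constant $K$ obtained in this way is very large. If one already knows that $\A$ has at most $s^j$ members of each length $j$, then counting the good subsets of $P_n$, of which there are at least $2^{L(P_n)}$, gives
\[
2^{\mu_n}\le\sum_{j}\binom nj\frac{s^j}{j!}\le\sum_j\frac{(sn)^j}{(j!)^2}\le e^{2\sqrt{sn}}.
\]
So $K=3\sqrt s$ will do, which recovers the dependence on the growth rate found in \cite{Albert}. Albert conjectured that $c_{\A}$ is exactly the Stanley--Wilf limit of $\A$. The arguments given here do not decide that question.

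\end{document}
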